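\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CoAlg}{\mathsf{CoAlg}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Fin}{\mathsf{Fin}_*}
\newcommand{\sw}{\triangleright}

\title[A Short Proof of the Coalgebraic Enrichment]{A Short Proof of the Coalgebraic Enrichment of Algebras in Higher Categories}
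\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P\'eroux's theorem that, for an essentially small $\infty$-operad $\cO$, the $\cO$-algebras in a presentably symmetric monoidal $\infty$-category are enriched, tensored and cotensored over the $\cO$-coalgebras. Under the Yoneda embedding, convolution with a coalgebra becomes precomposition with a translation. The required coherences then come from the associativity of composition of functors.
\end{abstract}

\maketitle

\section{Introduction}

Linear maps from a coalgebra $C$ to an algebra $B$ form an algebra $[C,B]$ under convolution. Algebra maps $A\to[C,B]$ are classified by Sweedler's universal measuring coalgebra $\{A,B\}$, see \cite{sweedler}. These coalgebras are the hom objects of an enrichment, by \cite{AJ} in the differential graded case and by \cite[5.2]{HLV} and \cite[2.18]{Vas} in ordinary categories. P\'eroux extended the result to $\infty$-categories in \cite[3.19]{Per}. We reprove his statement, in its full generality, as Theorem~\ref{thm: main}.

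The difficulty is to make the equivalences $[C\otimes D,B]\simeq[C,[D,B]]$ into a coherent action. We replace an algebra $B$ in $\cC$ by the presheaf $\cC(-,B)$, with its multiplicative structure. The algebra $[C,B]$ then becomes $\cC(-\otimes C,B)$, in which the internal hom no longer appears. Coalgebras act on the domain of these presheaves by translation, so they act on the presheaves by precomposition. We record this principle as Lemma~\ref{lem: transport} and apply it twice, once for the cotensor and once for the tensor. Presentability of coalgebras follows from a single limit formula, see Proposition~\ref{prop: presentable}.

The only earlier proof for $\infty$-categories that we know is the one in \cite{Per}. It uses the mate correspondence of Haugseng, now part of \cite{HHLN}, and it enriches the opposite of the $\infty$-category of algebras before returning through the opposite enriched $\infty$-categories of \cite{HinYon}. Our argument needs neither tool. It also avoids a step that is not justified there as written, see Remark~\ref{rem: gap}. In exchange we use the standard fact that the Yoneda embedding is symmetric monoidal for Day convolution.

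We keep from \cite{HLV} and \cite{Per} the use of the adjoint functor theorem and the passage from an action to an enrichment. Obtaining lax monoidal adjoints by representability is also a known idea: see Hinich \cite[Appendix A]{HinRect}, who treats the internal hom, and Torii \cite[Section 2]{Tor}, who precomposes presheaves with an oplax monoidal functor. The latter is the closest to our method. What we add is the translation action, which gives the entire module structure at once.

\section{Coalgebras and Their Presentability}

Throughout, $\cC$ is a presentably symmetric monoidal $\infty$-category and $\cO$ is an essentially small $\infty$-operad, with any number of colors. We write $\cD(X,Y)$ for the mapping spaces of an $\infty$-category $\cD$, and we abbreviate:
\[
\cA=\Alg_\cO(\cC),\qquad \cV=\CoAlg_\cO(\cC)=\Alg_\cO(\cC\op)\op.
\]

Let $\cD$ be a symmetric monoidal $\infty$-category. The entrywise product of tuples, $(X_i)\otimes(Y_i)=(X_i\otimes Y_i)$, makes $\cD^\otimes$ a commutative monoid in $\infty$-categories over $\Fin$. The value of this monoid at $\langle k\rangle$ is the pullback of $\cD^\otimes$ along $\langle k\rangle\wedge-:\Fin\to\Fin$. The induced symmetric monoidal structure on the full subcategory $\Alg_\cO(\cD)\subseteq\Fun_{\Fin}(\cO^\otimes,\cD^\otimes)$ is the \emph{pointwise tensor product} of \cite[3.2.4.4]{HA}.

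We use the following standard facts.
\begin{enumerate}
\item[(a)] The evaluations $\Alg_\cO(\cD)\to\cD$ at the colors of $\cO$ are symmetric monoidal and jointly conservative. If $\cD$ has small limits, then so does $\Alg_\cO(\cD)$, and they are computed colorwise \cite[3.2.4.4, 3.2.2.5, 3.2.2.6]{HA}.
\item[(b)] The $\infty$-category $\cA$ is presentable, and its filtered colimits are computed colorwise \cite[3.2.3.2, 3.2.3.5]{HA}.
\item[(c)] A functor between presentable $\infty$-categories has a right adjoint if and only if it preserves small colimits. It has a left adjoint if and only if it is accessible and preserves small limits \cite[5.5.2.9]{HTT}.
\end{enumerate}

The next statement is \cite[2.9]{Per}, and is due to Lurie in the cocommutative case \cite[3.1.4]{Ell}. Our proof goes through the accessibility of $\infty$-categories of symmetric monoidal functors, which also appears in \cite[7.13]{Ste}.

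\begin{prop}\label{prop: presentable}
The $\infty$-category $\cV$ is presentably symmetric monoidal, and its colimits are computed colorwise.
\end{prop}

\begin{proof}
By (a) for $\cD=\cC\op$, small colimits exist in $\cV$, are computed colorwise, and are preserved by the tensor product in each variable. It remains to prove that $\cV$ is accessible.

The envelope $\Env(\cO)$ is an essentially small symmetric monoidal $\infty$-category with $\Alg_\cO(\cD)\simeq\Fun^\otimes(\Env(\cO),\cD)$ for all $\cD$, see \cite[2.2.4.9]{HA}. Put $\cK=\Env(\cO)\op$. Then:
\[
\cV\simeq\Fun^\otimes(\cK,\cC)\simeq\lim_{\langle m\rangle\to\langle n\rangle}\Fun(\cK^m,\cC^n),
\]
where the limit is over the twisted arrow category of $\Fin$. Indeed, a functor $T\to\Fun^\otimes(\cK,\cC)$ is a natural transformation $T\times\cK^\bullet\to\cC^\bullet$ of functors on $\Fin$, and a space of natural transformations is the end of the mapping spaces \cite[2.3]{GlaHodge}. Each term of the limit is presentable. The transition functors preserve filtered colimits, because the tensor products $\cC^n\to\cC$ do. A small limit of accessible $\infty$-categories along accessible functors is accessible \cite[5.4.7.3]{HTT}.
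\end{proof}

\section{The Sweedler Operations}

Our terminology is that of \cite{Per}, which follows \cite[4.2.1.19, 4.2.1.28]{HA}. An \emph{action} of a monoidal $\infty$-category is a coherent left module structure, and an $\infty$-category $\cM$ with an action of $\cV$ is said to be \emph{tensored} over $\cV$. It is then \emph{enriched} if $\cM(C\cdot M,N)$ is representable in $C$ for all $M$ and $N$, and \emph{cotensored} if it is representable in $M$ for all $C$ and $N$. In the first case, the representing objects are the hom objects of a $\cV$-enriched $\infty$-category in the sense of Gepner and Haugseng, by \cite[7.4.9]{GH}; see also \cite[1.1]{Hei}. Over a symmetric monoidal $\infty$-category we identify left and right actions.

Let $\cS$ be the $\infty$-category of spaces, in a universe in which $\cC$ is small.

\begin{lem}\label{lem: transport}
Let a symmetric monoidal $\infty$-category $\cW$ act on an $\infty$-category $\cE$, and let $h:\cM\to\Fun(\cE,\cS)$ be fully faithful. Suppose that $h_M(W\cdot-)$ is in the essential image of $h$ for all objects $W$ of $\cW$ and $M$ of $\cM$. Then $\cW$ acts on $\cM$, and there is an equivalence, natural in $W$ and $M$:
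\[
h_{W\cdot M}\simeq h_M(W\cdot-).
\]
\end{lem}

\begin{proof}
The action on $\cE$ is a monoidal functor $\cW\to\Fun(\cE,\cE)$, where the target is monoidal under composition \cite[Section 4.7.1]{HA}. Composition is also a right action of $\Fun(\cE,\cE)$ on $\Fun(\cE,\cS)$; on quasi-categories it is even strictly associative and unital. Hence $\cW$ acts on $\Fun(\cE,\cS)$. A full subcategory whose objects are stable under equivalence and under the action is a submodule \cite[2.2.1.1]{HA}. Apply this to the essential image of $h$.
\end{proof}

\subsection{The cotensor}
We first view algebras as functors to spaces. For an $\infty$-operad $\cP$, consider the product of $\infty$-operads:
\[
\cE_\cP=(\cC\op)^\otimes\times_{\Fin}\cP^\otimes.
\]
Its objects are pairs $(X,p)$, with $X$ a tuple of objects of $\cC$ and $p$ a tuple of colors of the same length. There is a fully faithful functor:
\begin{equation}\label{eq: yoneda}
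h:\Alg_\cP(\cC)\hookrightarrow\Alg_\cP\big(\Fun(\cC\op,\cS)\big)\simeq\Alg_{\cE_\cP}(\cS)\hookrightarrow\Fun(\cE_\cP,\cS).
\end{equation}
The first arrow is induced by the Yoneda embedding, which is fully faithful and symmetric monoidal for Day convolution, see \cite[Section 3]{GlaDay} or \cite[4.8.1.12, 4.8.1.13]{HA}. The equivalence is the universal property of Day convolution \cite[2.2.6.8]{HA}. The last arrow exhibits algebras in a Cartesian monoidal $\infty$-category as a full subcategory of functors \cite[2.4.1.7]{HA}.

Thus the essential image of $h$ consists of the $\cE_\cP$-algebras $F$ in $\cS$ such that $F(-,p):\cC\op\to\cS$ is representable for every color $p$. Let $H:\cE_\cC\to\cS$ be the image of the identity of $\cC$, so that $H(X,Y)\simeq\prod_i\cC(X_i,Y_i)$. The equivalence in \eqref{eq: yoneda} is given by composing with evaluation, and so, naturally in $B$ and $(X,p)$:
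\[
h_B(X,p)\simeq H(X,B(p)).
\]

Take for instance $\cP=\cC\op\times\cC$. The functor $H(X\otimes Y,Z)$ is an $\cE_\cP$-algebra, since $\otimes$ is symmetric monoidal. It is representable in $X$ at every color $(Y,Z)$, since $\cC$ is closed. So there is an essentially unique lax symmetric monoidal functor $[-,-]:\cC\op\times\cC\to\cC$ with an equivalence of functors on $(\cC\op\times\cC\op\times\cC)^\otimes$:
\begin{equation}\label{eq: hom}
H(X,[Y,Z])\simeq H(X\otimes Y,Z).
\end{equation}
This is the internal hom with its usual lax structure, the one adjoint to the monoidal structure of $\otimes$; compare \cite[Appendix A]{HinRect} and \cite[Section 3]{HHLN}.

\begin{defi}[{\cite[3.1]{Per}}]
The \emph{Sweedler cotensor} $[-,-]:\cV\op\times\cA\to\cA$ is the functor induced on $\cO$-algebras by the internal hom: $[C,B](o)=[C(o),B(o)]$.
\end{defi}

\begin{prop}\label{prop: cotensor}
The Sweedler cotensor underlies an action of $\cV\op$ on $\cA$.
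\end{prop}

\begin{proof}
Put $\cE=\cE_\cO$ and $\cW=\cV\op=\Alg_\cO(\cC\op)$. Being a base change of $(\cC\op)^\otimes$, the $\infty$-category $\cE$ is a commutative monoid over $\cO^\otimes$, and $\cW$ is a full symmetric monoidal subcategory of its $\infty$-category of sections.

Sections act on $\cE$ by translation:
\[
C\cdot(X,o)=(X\otimes C(o),o).
\]
To see that this is coherent, note that the functor of sections and its left adjoint $-\times\cO^\otimes$ both preserve finite products. The counit therefore restricts to a map $\cW\times\cO^\otimes\to\cE$ of monoids over $\cO^\otimes$, through which $\cW\times\cO^\otimes$ acts on $\cE$ over $\cO^\otimes$. The simplicial object that encodes this action \cite[4.2.2.2]{HA} has terms:
\[
(\cW^n\times\cO^\otimes)\times_{\cO^\otimes}\cE\simeq\cW^n\times\cE.
\]
With its projection to $\cW^\bullet$, it is thus an action of $\cW$ on the $\infty$-category $\cE$.

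Now restrict \eqref{eq: hom} along the functor $(C,B,(X,o))\mapsto(X,C(o),B(o))$. We obtain equivalences of functors on $\cW\times\cA\times\cE$:
\[
h_B\big(C\cdot(X,o)\big)\simeq H\big(X\otimes C(o),B(o)\big)\simeq H\big(X,[C(o),B(o)]\big)\simeq h_{[C,B]}(X,o).
\]
Hence Lemma~\ref{lem: transport} applies to $h:\cA\to\Fun(\cE,\cS)$. As $h$ is fully faithful, the same equivalences identify the resulting action functor with $[-,-]$.
\end{proof}

\begin{rem}\label{rem: gap}
Proposition~\ref{prop: cotensor} is the statement of \cite[3.18]{Per}. The proof given there regards the lax symmetric monoidal functor $[-,-]$ as a map of commutative algebras in $\infty$-categories. Such maps are the \emph{strong} symmetric monoidal functors, and the internal hom is usually not one: the map $V^*\otimes V^*\to(V\otimes V)^*$ is not invertible for an infinite dimensional vector space $V$. An argument for coherence, such as the one above, is therefore needed.
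\end{rem}

\subsection{The tensor}
The same lemma passes the action to the left adjoints.

\begin{prop}\label{prop: tensor}
There is an action $\sw:\cV\times\cA\to\cA$, the \emph{Sweedler tensor}, with an equivalence $\cA(C\sw A,B)\simeq\cA(A,[C,B])$ natural in $C$, $A$ and $B$.
\end{prop}

\begin{proof}
Fix a coalgebra $C$. For each color $o$, the right adjoint $[C(o),-]:\cC\to\cC$ preserves small limits and is accessible. As $\cO$ is essentially small, there is one regular cardinal $\kappa$ such that all these functors preserve $\kappa$-filtered colimits. By (a) and (b), the functor $[C,-]:\cA\to\cA$ preserves small limits and $\kappa$-filtered colimits. By (c) it has a left adjoint, so $\cA(A,[C,-])$ is corepresentable for every $A$.

We may thus apply Lemma~\ref{lem: transport} to the action of Proposition~\ref{prop: cotensor} and to the Yoneda embedding $\cA\op\to\Fun(\cA,\cS)$. It gives an action of $\cV\op$ on $\cA\op$ with the stated natural equivalence. Taking opposites preserves products of $\infty$-categories, so this is an action of $\cV$ on $\cA$.
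\end{proof}

\subsection{The measuring coalgebra}
A map of algebras $A\to[C,B]$ is called a \emph{measuring} of $A$ to $B$ by $C$. There is a universal one.

\begin{prop}\label{prop: hom}
There is a functor $\{-,-\}:\cA\op\times\cA\to\cV$, the \emph{Sweedler hom}, with equivalences natural in $C$, $A$ and $B$:
\begin{equation}\label{eq: three}
\cV(C,\{A,B\})\simeq\cA(C\sw A,B)\simeq\cA(A,[C,B]).
\end{equation}
\end{prop}

\begin{proof}
The internal hom of $\cC$ sends colimits in its first variable to limits. Colimits in $\cV$ and limits in $\cA$ are computed colorwise, so the Sweedler cotensor has the same property. By Proposition~\ref{prop: tensor}, the functor $-\sw A:\cV\to\cA$ then preserves small colimits. It has a right adjoint $\{A,-\}$ by Proposition~\ref{prop: presentable} and (c). Functoriality in $A$ follows from the Yoneda lemma.
\end{proof}

\subsection{The enrichment}
By Proposition~\ref{prop: presentable} and (c), the symmetric monoidal $\infty$-category $\cV$ has an internal hom, which we denote by $\underline{\cV}(-,-)$.

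\begin{thm}[{\cite[3.19]{Per}}]\label{thm: main}
For every presentably symmetric monoidal $\infty$-category $\cC$ and every essentially small $\infty$-operad $\cO$, the $\infty$-category $\cA=\Alg_\cO(\cC)$ is enriched, tensored and cotensored over the presentably symmetric monoidal $\infty$-category $\cV=\CoAlg_\cO(\cC)$. The hom objects, tensors and cotensors are $\{A,B\}$, $C\sw A$ and $[C,B]$, and there are natural equivalences of $\cO$-coalgebras:
\[
\underline{\cV}\big(C,\{A,B\}\big)\simeq\big\{A,[C,B]\big\}\simeq\big\{C\sw A,B\big\}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop: tensor}, the $\infty$-category $\cA$ is tensored over $\cV$. By \eqref{eq: three}, it is enriched and cotensored, with the stated hom objects and cotensors. For a coalgebra $D$, the equivalences \eqref{eq: three} also give:
\begin{align*}
\cV\big(D,\underline{\cV}(C,\{A,B\})\big)&\simeq\cA\big((D\otimes C)\sw A,B\big),\\
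\cV\big(D,\{A,[C,B]\}\big)&\simeq\cA\big(C\sw(D\sw A),B\big),\\
\cV\big(D,\{C\sw A,B\}\big)&\simeq\cA\big(D\sw(C\sw A),B\big).
\end{align*}
The right-hand sides are naturally equivalent, because $\sw$ is an action and $\cV$ is symmetric. We conclude by the Yoneda lemma.
\end{proof}

\end{document}
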